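\documentclass[a4paper,12pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newcommand{\mc}{\mathcal}
\newcommand{\bo}{\boldsymbol}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\TV}{\mathrm{TV}}
\DeclareMathOperator{\Osc}{Osc}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\Id}{Id}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\title[The Sharp Rate of Propagation of Chaos]{Uniformly Expanding Coupled Maps: The Sharp Rate of Propagation of Chaos}
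\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the rate of propagation of chaos for $N$ weakly and heterogeneously coupled $C^3$ expanding circle maps. At time $t$, the law of any $k$ coordinates is within $C(k+\sqrt k\,\min\{t,\log N\})/N$, in total variation, of the product given by the self-consistent transfer operator. Explicit systems attain this order for every $k$ and every $t\ge1$. In particular, the optimal long-time correction, left open by Ekstroem, Tanzi and Tenaglia, is $\log N$. If the third derivatives are H\"older or Dini continuous, the correction disappears and the error is $O(k/N)$ uniformly in time. The results hold for every expansion constant greater than one and every distortion bound, whereas the earlier theorem requires expansion to dominate distortion.
\end{abstract}
\maketitle

\section{Introduction}

In a system of globally coupled maps, $N$ deterministic units follow their own dynamics while feeling the average of their interactions with the others \cite{Kaneko}. For large $N$ one replaces this average by its expectation. The resulting nonlinear evolution of measures is the \emph{self-consistent transfer operator} (STO), studied for instance in \cite{Keller,SB,Galatolo}. Propagation of chaos \cite{Sznitman} is the statement that a few units of the true system are nearly independent, with the laws that the STO predicts. This paper finds the size of the error in terms of $N$, the number $k$ of observed units, and the time $t$.

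For diffusions, Lacker \cite{Lacker} proved that the error in total variation is of order $k/N$. His estimate has been made uniform in time \cite{LL} and extended to non-exchangeable systems \cite{LYZ}. These arguments use the noise. For identical coupled maps, Cheng \cite{Cheng} bounds the relative entropy of the whole system on bounded time intervals, without assuming expansion; this gives an error $O(\sqrt{k/N})$. For maps with strong additive noise, Tenaglia and Tanzi \cite{TT} obtain $O(N^{-1/2})$ for fixed $k$, uniformly in time.

The closest work, and to our knowledge the strongest result for deterministic expanding maps, is due to Ekstroem, Tanzi and Tenaglia \cite[Theorem~3.4, Corollary~3.5]{ETT}. They treat weakly coupled $C^3$ circle maps whose expansion constant $\kappa$ and bound $K$ on the second and third derivatives satisfy
\begin{equation}\label{Eq:Old}
\Bigl(1+\frac K{4\kappa}\Bigr)\Bigl(1+\frac{\sqrt K}2\Bigr)<\kappa .
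\end{equation}
Their error bounds are $O(k^2/N)$ on bounded time intervals and $O((k^2+k\log N)/N)$ for all times. They also give an example with error of order $\sqrt{\log N}/N$, and leave the optimal correction open.

We work in their setting. Let $\mu_t$ be the law of the system and $\nu_{i,t}$ the marginals of the STO evolution. For every set $S$ of $k$ coordinates we prove
\begin{equation}\label{Eq:Intro}
\Bigl\|\Pi_S\mu_t-\bigotimes_{i\in S}\nu_{i,t}\Bigr\|_{\TV}
\le C\,\frac{k+\sqrt k\,\min\{t,\log N\}}N .
\end{equation}
Our results improve on \cite{ETT} in four ways.
\begin{enumerate}
\item Condition \eqref{Eq:Old} is replaced by $\kappa>1$. For $x\mapsto2x+c\sin2\pi x$, condition \eqref{Eq:Old} forces $|c|<1/(2\pi^3)$, while we cover the whole expanding range $|c|<1/(2\pi)$.
\item The error tends to zero for all $k=o(N)$, instead of $k=o(\sqrt N)$.
\item If the third derivatives have a common Dini modulus of continuity, the error is $O(k/N)$ for all times. The initial law needs no extra regularity.
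\item Estimate \eqref{Eq:Intro} is optimal in $N$, $k$ and $t$ simultaneously. So in the $C^3$ class the correction is $\log N$ rather than $\sqrt{\log N}$.
\end{enumerate}
As in \cite{ETT}, the coupling must be below a threshold independent of $N$.

We take from \cite{ETT} the quasi-product framework, the second-order expansion of the one-step error, the recursion along which errors accumulate, and the use of star networks as examples. Three further ingredients are needed. First, we measure dependence between coordinates by mixed finite differences in a concave metric, and apply the transfer operator one coordinate at a time. This removes \eqref{Eq:Old}. Changing the metric to make a coupling contract is a known device for Markov processes \cite{HM,Eberle} and for transfer operators \cite{KLS}, and site-by-site arguments are familiar from coupled map lattices \cite{KL}. Second, we show that the one-step error, multiplied by $N$, inherits the modulus of continuity of the third derivatives of the maps. Third, we build maps whose third derivative is almost invariant under the dynamics for about $\log N$ steps, so that successive errors add up without cancelling. For this we use complex Riesz products, as in Salem and Zygmund \cite{SZ}.

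Section~\ref{Sec:Setup} introduces the systems and Section~\ref{Sec:Results} contains the statements. Sections~\ref{Sec:Main} and~\ref{Sec:Chaos} prove the upper bounds, using estimates established in Appendices~\ref{App:Transfer}--\ref{App:Reg}. Appendix~\ref{App:Lower} proves optimality.

\subsection{Notation}
We write $\T=\R/\Z$ and $[i,j]=\{i,\dots,j\}$, and identify absolutely continuous measures with their densities. The marginals of $\mu$ are $\Pi_S\mu$ and $\Pi_i\mu$. The norm $\|\cdot\|_{C^r}$ is the largest supremum norm of a derivative of order at most $r$. Total variation is the $L^1$ distance between densities, and $H(p\,|\,p')=\int p\log(p/p')$ is relative entropy. Pinsker's inequality then reads $\|p-p'\|_{\TV}^2\le2H(p\,|\,p')$.

For a function $g$ on a torus, $\Osc_jg$ is its largest variation when only the $j$th coordinate changes, and $\osc_\delta g$ is its largest variation when each coordinate changes by at most $\delta$. We put $\Delta_{\bo u}g(x)=g(x+\bo u)-g(x)$ and denote the coordinate vectors by $e_j$.

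\section{Setup}\label{Sec:Setup}

Let $N\ge2$. Given local maps $f_i:\T\to\T$ and interactions $h_{ij}:\T^2\to\R$ with $h_{ii}=0$, the coupled map $\bo F:\T^N\to\T^N$ has components
\begin{equation}\label{Eq:F}
F_i(x)=f_i(x_i)+\frac1N\sum_jh_{ij}(x_i,x_j)\mod1 .
\end{equation}
We write $F_i(\cdot\,;z)$ for the circle map obtained by freezing the other coordinates at $z\in\T^{N-1}$.

\subsection{Regularity assumptions}
\begin{assumption}\label{Ass}
The functions $f_i,h_{ij}$ are $C^3$, and for constants $\kappa>1$ and $K,E\ge0$,
\[
\inf|f_i'|>\kappa,\qquad\|f_i''\|_\infty,\ \|f_i'''\|_\infty\le K,\qquad\|h_{ij}\|_{C^3}\le E .
\]
\end{assumption}
No upper bound on $|f_i'|$ is imposed. Let $\omega(\delta)$ be the maximum of $\osc_\delta g$ as $g$ ranges over the third-order derivatives of all $f_i$ and $h_{ij}$. Then $\omega\le2\max\{K,E\}$. Define
\[
\Lambda_t:=\sum_{0\le n\le\min\{t,\,\log_2N\}}\omega(2^{-n}).
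\]

\subsection{Self-consistent transfer operator}
For a probability measure $\mu$ on $\T^N$, set
\[
F_{\mu,i}(x)=f_i(x)+\frac1N\sum_j\int h_{ij}(x,y)\,d\Pi_j\mu(y)\mod1,
\]
and let $\bo F_\mu$ be the product of these circle maps. Following \cite{ETT}, the STO is $\bo{\mc F}\mu:=(\bo F_\mu)_*\mu$. The map $\bo F_\mu$ is itself of the form \eqref{Eq:F}, and satisfies Assumption~\ref{Ass} whenever $\bo F$ does. Given an initial law $\mu$, we write
\[
\mu_t=\bo F_*^t\mu,\qquad\nu_t=\bo{\mc F}^{\,t}\mu,\qquad\nu_{i,t}=\Pi_i\nu_t,
\]
and denote the densities of $\Pi_i\mu_t$ and $\nu_{i,t}$ by $p_{i,t}$ and $\rho_{i,t}$.

\section{Results}\label{Sec:Results}

\subsection{Main results}
The quasi-product class $\mc Y_N(a,M,\gamma)$ of \cite{ETT} consists of the probability densities $e^V$ with $V\in C^2(\T^N)$ and
\[
|\partial_jV|\le a,\qquad|\partial_{jj}V|\le M,\qquad|\partial_{jl}V|\le\gamma/N\quad(j\ne l).
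\]
We modify the last condition. Given $\kappa>1$ and $a>0$, put
\[
\kappa_0=\frac{1+\kappa}2,\qquad b=\frac{4a\kappa_0}{\kappa_0-1},\qquad
\phi(r)=\frac{1-e^{-br}}b,\qquad c_b=2\phi(1/2).
\]
The function $\phi$ is increasing and concave, and $c_br\le\phi(r)\le r$ for $0\le r\le1/2$.

\begin{definition}[The invariant class]
For $j\ne l$ let
\[
[g]_j=\sup_{s\ne0}\frac{\|\Delta_{se_j}g\|_\infty}{\phi(|s|)},\qquad
\Gamma_{jl}(V)=\sup_{s,s'\ne0}\frac{\|\Delta_{se_j}\Delta_{s'e_l}V\|_\infty}{\phi(|s|)\phi(|s'|)} .
\]
The class $\mc Z_N(a,M,\gamma)$ consists of the probability densities $e^V$ with $V\in C^2(\T^N)$, $|\partial_jV|\le a$, $|\partial_{jj}V|\le M$ and $\Gamma_{jl}(V)\le\gamma/N$ for all $j\ne l$.
\end{definition}

By periodicity the suprema may be restricted to $|s|,|s'|\le1/2$. Hence $\|\partial_jg\|_\infty\le[g]_j\le c_b^{-1}\|\partial_jg\|_\infty$, and
\begin{equation}\label{Eq:Sandwich}
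\mc Y_N(a,M,c_b^2\gamma)\subset\mc Z_N(a,M,\gamma)\subset\mc Y_N(a,M,\gamma).
\end{equation}

The first theorem is the counterpart of \cite[Theorem~3.4]{ETT} for arbitrary expansion, with supremum norms in place of $L^1$ norms.

\begin{theorem}\label{Thm:Main}
Fix $\kappa>1$ and $K\ge0$. For all $a\ge a_0(\kappa,K)$ and $M\ge M_0(\kappa,K,a)$ there are $\gamma_0\in(0,1/2]$ and $C_0,C\ge1$ with the following property. If $N\ge2$, $\bo F$ satisfies Assumption~\ref{Ass}, and $C_0E\le\gamma\le\gamma_0$, then $\mc Z_N=\mc Z_N(a,M,\gamma)$ satisfies
\begin{equation}\label{Eq:Inv}
\bo F_*\mc Z_N\subset\mc Z_N,\qquad\bo{\mc F}(\mc Z_N)\subset\mc Z_N .
\end{equation}
Moreover, for $\mu\in\mc Z_N$ the density $\varepsilon_i$ of $\Pi_i\bo F_*\mu-\Pi_i\bo{\mc F}\mu$ obeys
\begin{equation}\label{Eq:OneStep}
\|\varepsilon_i\|_\infty\le C/N,\qquad\|\varepsilon_i'\|_\infty\le C/\sqrt N .
\end{equation}
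\end{theorem}

\begin{theorem}[Propagation of chaos]\label{Thm:Chaos}
Fix $\kappa>1$, $K\ge0$ and $a,M>0$. There are $E_0,\gamma_1,C>0$, depending only on these four numbers, such that the following holds. Let $N\ge2$, let $\bo F$ satisfy Assumption~\ref{Ass} with $E\le E_0$, and let $\mu\in\mc Y_N(a,M,\gamma_1)$. Then, for every $t\ge0$ and every $S\subset[1,N]$ of cardinality $k\ge1$,
\[
\Bigl\|\Pi_S\mu_t-\bigotimes_{i\in S}\nu_{i,t}\Bigr\|_{\TV}
\le\sqrt{2H\Bigl(\Pi_S\mu_t\,\Big|\,\bigotimes_{i\in S}\nu_{i,t}\Bigr)}
\le C\,\frac{k+\sqrt k\,\Lambda_t}N .
\]
\end{theorem}

Since $\gamma_1$ does not depend on $E$, for small $E$ this covers the initial laws of \cite{ETT}, where $\gamma=O(E)$.

\begin{corollary}\label{Cor:Rates}
Under the hypotheses of Theorem~\ref{Thm:Chaos}, estimate \eqref{Eq:Intro} holds, and
\[
\sup_{t\ge0}\Bigl\|\Pi_S\mu_t-\bigotimes_{i\in S}\nu_{i,t}\Bigr\|_{\TV}
\le C\Bigl(1+\int_0^1\frac{\omega(\delta)}\delta\,d\delta\Bigr)\frac kN .
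\]
In particular, the error is $O(k/N)$ uniformly in time if the third derivatives are H\"older continuous, uniformly in $i$, $j$ and $N$.
\end{corollary}

\subsection{Optimality}
Let $\mc E(\bo F,k,t)$ be the left-hand side of \eqref{Eq:Intro} when $\mu$ is Lebesgue measure and $S=[1,k]$.

\begin{theorem}[Matching lower bound]\label{Thm:Lower}
Fix $\kappa>1$ and $K,E>0$. There are $c>0$ and $N_0$ such that, for each $N\ge N_0$, there exist maps $\bo F^{(1)},\bo F^{(2)}$ satisfying Assumption~\ref{Ass} with
\[
\mc E(\bo F^{(1)},k,t)\ge c\,\frac kN,\qquad
\max_{r=1,2}\mc E(\bo F^{(r)},k,t)\ge c\,\frac{k+\sqrt k\,\min\{t,\log N\}}N
\]
for all $1\le k\le N$ and all $t\ge1$. The map $\bo F^{(1)}$ is built from two analytic local maps and one nonzero analytic interaction, none of which depends on $N$.
\end{theorem}

Thus both rates in Corollary~\ref{Cor:Rates} are sharp. The logarithmic loss is not transient: it is present at every time $t\ge\log N$.

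\section{Proof of Theorem \ref{Thm:Main}}\label{Sec:Main}

Let $C_1=C_1(\kappa,K)\ge K+1$ be the constant of Lemma~\ref{Lem:Geometry}. Choose $a_0$ with $a_0+C_1<\kappa_0a_0$, and let $a\ge a_0$. From now on $C$ denotes constants depending only on $\kappa,K,a,M$. Since $E\le\gamma\le\gamma_0$, any smallness condition on $E$ or $\gamma$ is met by decreasing $\gamma_0$. We always assume $E\le\min\{1,\kappa-\kappa_0\}$.

The proof uses three auxiliary results. The first gives invariance, together with an estimate needed in Appendix~\ref{App:Reg}. For $\mu$ with density $\rho>0$, put
\[
\mc P_\mu g=\frac{\bo F_*(\rho g)}{\bo F_*\rho},\qquad
\langle g\rangle_i=[g]_i+N\max_{j\ne i}[g]_j .
\]

\begin{proposition}\label{Prop:Inv}
There is $M_0(\kappa,K,a)$ such that, for $M\ge M_0$, one can choose $\gamma_0$ and $C_0$ with the following property. If $C_0E\le\gamma\le\gamma_0$ and $\mu\in\mc Z_N(a,M,\gamma)$, then $\bo F_*\mu\in\mc Z_N(a,M,\gamma)$, and
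\begin{equation}\label{Eq:Backward}
\langle\mc P_\mu g\rangle_i\le\langle g\rangle_i\qquad(g\in C^1(\T^N),\ i\in[1,N]).
\end{equation}
\end{proposition}

This is proved in Appendix~\ref{App:Inv}. Next let $\mc T$ be the set of $C^3$ circle maps with $|T'|\ge\kappa_0$ and $|T''|,|T'''|\le K+1$. It contains $F_i(\cdot\,;z)$ and all averages of these maps over $z$. Write $\mc L_Tw(y)=\sum_{Tx=y}w(x)/|T'(x)|$.

\begin{lemma}\label{Lem:Transfer}
There is $\theta=\theta(\kappa,a)\in[1/2,1)$ such that the following hold.

\textup{(i)} For $T\in\mc T$, $l\in\{0,1,2\}$ and $w\in C^l$, we have $\|\mc L_Tw\|_{C^l}\le C\|w\|_{C^l}$ and
\[
\osc_\delta(\mc L_Tw)^{(l)}\le C\osc_\delta w^{(l)}+C(\delta+\osc_\delta T''')\|w\|_{C^l}.
\]

\textup{(ii)} If $\xi:\T\to\R$, $T_u=T_0+u\xi\in\mc T$ for $0\le u\le1$, and $w\in C^2$, then
\begin{align}
(\mc L_{T_1}-\mc L_{T_0})w&=-\int_0^1\bigl(\mc L_{T_u}(w\xi)\bigr)'\,du\label{Eq:Taylor1}\\
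&=-\bigl(\mc L_{T_0}(w\xi)\bigr)'+\int_0^1(1-u)\bigl(\mc L_{T_u}(w\xi^2)\bigr)''\,du.\label{Eq:Taylor2}
\end{align}

\textup{(iii)} If $n\ge0$, $T_1,\dots,T_n\in\mc T$, and $w$ is continuous with $\int w=0$, then
\[
\|\mc L_{T_n}\cdots\mc L_{T_1}w\|_\infty\le C\osc_{\theta^n}w .
\]
\end{lemma}

\begin{lemma}\label{Lem:Product}
Let $\mu\in\mc Z_N(a,M,\gamma)$ with $\gamma\le1$.

\textup{(i)} Every continuous $g$ satisfies $\Var_\mu g\le\sum_j(\Osc_jg)^2$.

\textup{(ii)} Let $I\subset[1,N]\setminus\{i\}$, possibly empty, and let $v(\cdot\,;z)$ be the conditional density of $x_i$ given $(x_j)_{j\in I}=z$. Then
\[
e^{-a}\le v\le e^a,\qquad\|v(\cdot\,;z)\|_{C^2}\le C,\qquad|\partial_jv|+|\partial_jv'|\le C/N\quad(j\in I),
\]
where primes are derivatives in $x_i$.
\end{lemma}

These lemmas are proved in Appendices~\ref{App:Transfer} and~\ref{App:Product}.

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
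Proposition~\ref{Prop:Inv}, applied to $\bo F$ and to $\bo F_\mu$, gives \eqref{Eq:Inv}.

For \eqref{Eq:OneStep} we use the expansion of \cite[Appendix~E]{ETT}. Fix $i$. Let $z$ denote the other $N-1$ coordinates, and let $\E$, $\Cov$ and $\sd$ be expectation, covariance and standard deviation with respect to their law under $\mu$. Let $v(x;z)$ be the conditional density of $x_i$, and put
\[
\xi(x;z)=F_i(x;z)-F_{\mu,i}(x),\qquad T_u=F_{\mu,i}+u\,\xi(\cdot\,;z).
\]
For fixed $x$ and $l\le3$, the function $\xi^{(l)}(x;\cdot)$ is centred, and its coordinate oscillations are at most $2E/N$. Lemma~\ref{Lem:Product} therefore gives
\begin{equation}\label{Eq:sd}
\sd g(x;\cdot)\le CN^{-1/2}\qquad\text{for }g\in\{v,v',\xi,\xi',\xi'',\xi'''\},\ x\in\T .
\end{equation}
Put $\eta(z)^2=\sum_{l\le3}\|\xi^{(l)}(\cdot\,;z)\|_{L^2}^2$. By \eqref{Eq:sd} and the Cauchy--Schwarz inequality,
\begin{equation}\label{Eq:eta}
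\E\eta^2\le C/N,\qquad\|\xi(\cdot\,;z)\|_{C^2}\le C\eta,\qquad\osc_\delta\xi''(\cdot\,;z)\le\eta\sqrt\delta .
\end{equation}
Disintegration gives $\varepsilon_i=\E(\mc L_{T_1}-\mc L_{T_0})v$. By \eqref{Eq:Taylor1} and Lemma~\ref{Lem:Transfer}(i), $\|\varepsilon_i'\|_\infty\le C\E\eta\le CN^{-1/2}$. Since $T_0$ does not depend on $z$, \eqref{Eq:Taylor2} gives
\begin{equation}\label{Eq:eps}
\varepsilon_i=-(\mc L_{T_0}m)'+\int_0^1(1-u)\,\E\bigl(\mc L_{T_u}(v\xi^2)\bigr)''\,du,
\end{equation}
where $m=\E(v\xi)$ satisfies
\begin{equation}\label{Eq:m}
m=\Cov(v,\xi),\qquad m'=\Cov(v',\xi)+\Cov(v,\xi').
\end{equation}
Now $\|m\|_{C^1}\le C/N$ by \eqref{Eq:sd}, and $\E\|v\xi^2\|_{C^2}\le C/N$ by \eqref{Eq:eta}. Hence $\|\varepsilon_i\|_\infty\le C/N$.
\end{proof}

\section{Proofs of Theorem \ref{Thm:Chaos} and Corollary \ref{Cor:Rates}}\label{Sec:Chaos}

Enlarge $a$ and then $M$ so that Theorem~\ref{Thm:Main} applies. Take $\gamma=\gamma_0$, $\gamma_1=c_b^2\gamma_0$ and $E_0\le\gamma_0/C_0$. By \eqref{Eq:Sandwich} and \eqref{Eq:Inv}, all $\mu_t$ and $\nu_t$ lie in $\mc Z_N$. Let $e^{V_t}$ be the density of $\mu_t$, and let $\varepsilon_{i,t}$ be the one-step error associated with $\mu_t$.

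For $I\subset[1,N]$ and $g\in C^1(\T^N)$ define
\begin{equation}\label{Eq:Norm}
|g|_I=\|g\|_\infty+\max\Bigl\{\max_{j\in I}\|\partial_jg\|_\infty,\ N\max_{j\notin I}\|\partial_jg\|_\infty\Bigr\}.
\end{equation}
We omit braces in subscripts. This norm is submultiplicative, and $|\partial_jV_t|_j\le C$ for every $j$. Put
\[
\sigma=\kappa_0^{-1/2},\qquad\omega_*(\delta)=\omega(\delta)+\sqrt\delta .
\]
The next proposition says that the densities acquire the regularity of the maps, up to an error $O(1/N)$ and an exponentially small trace of the initial law. It is proved in Appendix~\ref{App:Reg}.

\begin{proposition}\label{Prop:Reg}
For all $i$, $t\ge0$ and $\delta\in(0,1]$ one can write $\partial_iV_t=R+G$ and $\partial_iG=G_1+G_2$, with
\[
|R|_i\le C(\omega_*(\delta)+\sigma^t),\quad|G|_i\le C,\quad|G_1|_i\le C\frac{\omega_*(\delta)}\delta,\quad\|G_2\|_\infty\le\frac CN .
\]
\end{proposition}

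\begin{proposition}\label{Prop:Modulus}
If $N^{-1/2}\le\delta\le1$, then $\osc_\delta\varepsilon_{i,t}\le C(\omega_*(\delta)+\sigma^t)/N$.
\end{proposition}

\begin{proof}
Use the notation of the proof of Theorem~\ref{Thm:Main}, with $\mu_t$ in place of $\mu$. Put $\Omega=\omega_*(\delta)+\sigma^t$, so that $\Omega\ge\sqrt\delta\ge\delta\ge N^{-1/2}$.

Since $\partial_{ii}V_t=\partial_iR+G_1+G_2$, we have $\osc_\delta\partial_{ii}V_t(\cdot\,;z)\le C\Omega$ for each $z$. The same bound follows for $v''=v(\partial_{ii}V_t+(\partial_iV_t)^2)$. By \eqref{Eq:eta}, $\osc_\delta(v\xi^2)''\le C\Omega\eta^2$. Also $\osc_\delta T_u'''\le2\omega(\delta)$. So by Lemma~\ref{Lem:Transfer}(i) the integral in \eqref{Eq:eps} has $\osc_\delta$ at most $C\Omega/N$.

For the other term in \eqref{Eq:eps} it suffices to prove $\osc_\delta m'\le C\Omega/N$. By \eqref{Eq:sd} and \eqref{Eq:m}, this follows from
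\begin{equation}\label{Eq:Incr}
\sd\bigl(g(x;\cdot)-g(y;\cdot)\bigr)\le C\Omega N^{-1/2}\qquad(|x-y|\le\delta)
\end{equation}
for $g=v,\xi,\xi',v'$. In the first three cases, integrate the bound \eqref{Eq:sd} for $g'$ from $x$ to $y$.

In the last case write $v'=vR+vG$. Lemma~\ref{Lem:Product} gives $|v|_i+|v'|_i\le C$, and $\sd g(x;\cdot)\le|g|_iN^{-1/2}$ for every $g\in C^1$. Thus $vR$ satisfies \eqref{Eq:Incr}, because $|vR|_i\le C\Omega$. Finally,
\[
(vG)'=(v'G+vG_1)+vG_2
\]
has standard deviation at most $C\Omega\delta^{-1}N^{-1/2}+C/N$ at each point. Integrating from $x$ to $y$ gives \eqref{Eq:Incr} for $vG$.
\end{proof}

To pass from one coordinate to $k$ coordinates we use the chain rule for entropy.

\begin{lemma}\label{Lem:Entropy}
Let $\mu\in\mc Z_N$ have marginal densities $p_i$, let $|S|=k$, and let $\varrho_i\ge e^{-a}$ be probability densities on $\T$. Then
\[
H\Bigl(\Pi_S\mu\,\Big|\,\bigotimes_{i\in S}\varrho_i\Bigr)\le C\frac{k^2}{N^2}+e^a\sum_{i\in S}\|p_i-\varrho_i\|_\infty^2 .
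\]
\end{lemma}

\begin{proof}
Let $v_i(x;z)$ be the conditional density of $x_i$ given $z=(x_j)_{j\in S,\,j<i}$. Then $\E v_i(x;\cdot)=p_i(x)$, and $\Var v_i(x;\cdot)\le Ck/N^2$ by Lemma~\ref{Lem:Product}. The chain rule and $\log s\le s-1$ bound the entropy by
\[
\sum_{i\in S}\E\int\frac{(v_i-\varrho_i)^2}{\varrho_i}\,dx
\le e^a\sum_{i\in S}\int\bigl(\Var v_i+(p_i-\varrho_i)^2\bigr)\,dx.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Chaos}]
Put $u_{i,t}=p_{i,t}-\rho_{i,t}$ and $A_t=\max_i\max_{s\le t}\|u_{i,s}\|_\infty$. Then $u_{i,0}=0$ and
\[
u_{i,t+1}=\mc L_{F_{\nu_t,i}}u_{i,t}+\varepsilon_{i,t}+\tau_{i,t},\qquad
\tau_{i,t}=(\mc L_{F_{\mu_t,i}}-\mc L_{F_{\nu_t,i}})p_{i,t}.
\]
Both $\varepsilon_{i,t}$ and $\tau_{i,t}$ have zero integral. We have $\|F_{\mu_t,i}-F_{\nu_t,i}\|_{C^2}\le EA_t$ and $\|p_{i,t}\|_{C^2}\le C$, so \eqref{Eq:Taylor1} gives $\|\tau_{i,t}'\|_\infty\le CEA_t$. Iterating the recursion and applying Lemma~\ref{Lem:Transfer}(iii),
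\[
\|u_{i,t}\|_\infty\le C\sum_{n=0}^{t-1}\osc_{\theta^n}\varepsilon_{i,t-1-n}+CEA_t .
\]
If $\theta^n<N^{-1/2}$, the summand is at most $C\theta^nN^{-1/2}$ by \eqref{Eq:OneStep}. These terms add up to at most $C/N$. For the other $n$, Proposition~\ref{Prop:Modulus} bounds the summand by
\[
\frac CN\bigl(\omega(\theta^n)+\theta^{n/2}+\sigma^{t-1-n}\bigr).
\]
For such $n$, the integer $l=\lfloor n\log_2(1/\theta)\rfloor$ satisfies $l\le\min\{t,\log_2N\}$ and $\omega(\theta^n)\le\omega(2^{-l})$. Each value of $l$ occurs at most $C$ times. Since $\Lambda_t$ is nondecreasing in $t$, we obtain
\[
A_t\le C(1+\Lambda_t)/N+CEA_t .
\]
Decreasing $E_0$ gives $A_t\le C(1+\Lambda_t)/N$. By Lemma~\ref{Lem:Product}(ii), $\rho_{i,t}\ge e^{-a}$. Lemma~\ref{Lem:Entropy} and Pinsker's inequality finish the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor:Rates}]
Since $\omega\le C$, we have $\Lambda_t\le C(1+\min\{t,\log N\})$. Since $\omega$ is nondecreasing, we also have $\Lambda_t\le\omega(1)+(\log2)^{-1}\int_0^1\omega(\delta)\,d\delta/\delta$.
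\end{proof}

\appendix

\section{Transfer-operator estimates}\label{App:Transfer}

For $T\in\mc T$ and $v:\T\to\R$, define the averaging operator
\[
P_{T,v}g(y)=\frac{\sum_{Tx=y}e^{v(x)}g(x)}{\sum_{Tx=y}e^{v(x)}} .
\]
For functions of one variable we write $[g]=[g]_1$.

\begin{lemma}\label{Lem:Contraction}
There is $\theta=\theta(\kappa,a)\in[1/2,1)$ such that $[P_{T,v}g]\le\theta[g]$ whenever $T\in\mc T$ and $|v'|\le\kappa_0a$.
\end{lemma}

\begin{proof}
Let $y,y'$ be at distance $r\in(0,1/2]$. The inverse branches along a shortest arc pair their preimages $x_n,x_n'$, with $|x_n-x_n'|\le r/\kappa_0$. Hence $|v(x_n)-v(x_n')|\le ar$, and the normalised weights satisfy $\pi_n'\ge e^{-2ar}\pi_n$. Couple the two probability vectors by putting mass $e^{-2ar}\pi_n$ on $(x_n,x_n')$ and matching the remaining mass arbitrarily. As $\phi\le1/b$,
\[
|P_{T,v}g(y)-P_{T,v}g(y')|\le[g]\Bigl(e^{-2ar}\phi(r/\kappa_0)+\frac{1-e^{-2ar}}b\Bigr)=[g]\,\frac{1-e^{-b'r}}b,
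\]
where $b'=2a+b/\kappa_0=b-2a$. The ratio $(1-e^{-b'r})/(1-e^{-br})$ extends continuously to $0\le r\le1/2$ and is less than one there. Take $\theta$ to be the larger of its maximum and $1/2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Lem:Transfer}]
We begin with (iii). Put $\varrho_0=1$, $\varrho_l=\mc L_{T_l}\varrho_{l-1}$ and $v_l=\log\varrho_{l-1}-\log|T_l'|$. If $|(\log\varrho_{l-1})'|\le a$, then $|v_l'|\le a+K+1\le\kappa_0a$, and so $|(\log\varrho_l)'|\le a$. By induction these bounds hold for all $l$, and $\varrho_l\le e^a$. Moreover,
\[
\mc L_{T_n}\cdots\mc L_{T_1}w=\varrho_n\,P_{T_n,v_n}\cdots P_{T_1,v_1}w .
\]
This is bounded by $e^a\|w\|_\infty$. If $\int w=0$, the factor multiplying $\varrho_n$ vanishes somewhere, so Lemma~\ref{Lem:Contraction} also gives the bound $C\theta^n\|w'\|_\infty$ when $w\in C^1$. Let $\delta=\theta^n$ and $w_\delta(x)=\delta^{-1}\int_0^\delta w(x+s)\,ds$. Then $\|w-w_\delta\|_\infty\le\osc_\delta w$ and $\|w_\delta'\|_\infty\le\delta^{-1}\osc_\delta w$. Applying the first bound to $w-w_\delta$ and the second to $w_\delta$ proves (iii).

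For (i) with $l=0$, pair the preimages as above, and use $\mc L_T1\le e^a$ and $|(\log|T'|)'|\le K+1$. The cases $l=1,2$ reduce to $l=0$ through the identity $(\mc L_Tw)'=\mc L_T((w/T')')$, since the coefficients it produces are polynomials in $1/T'$, $T''$ and $T'''$.

For (ii), take a smooth test function $\chi$ and apply Taylor's formula in $u$ to $\int\chi(T_u)w\,dx$. The $l$th derivative of this expression is $\int\chi^{(l)}\mc L_{T_u}(w\xi^l)\,dy$. Integration by parts gives both identities.
\end{proof}

\section{Proof of invariance}\label{App:Inv}

\subsection{Geometric estimates}
Fix an index $i$, and for $I\ni i$ put $|g|_I^+=|g|_I+|\partial_ig|_I$. It is immediate from \eqref{Eq:Norm} that
\begin{equation}\label{Eq:Rules}
\begin{gathered}
|g|_{I'}\le|g|_I\quad(I\subset I'),\qquad|gh|_I\le|g|_I|h|_I,\\
\Bigl|\frac1N\sum_{s=1}^Ng_s\Bigr|_I\le6\max_s|g_s|_{I\cup\{s\}},
\end{gathered}
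\end{equation}
and the same rules hold for $|\cdot|^+$. A function $g$ of $(x_r,x_s)$ alone has $|g|_{r,s}\le2\|g\|_{C^1}$ and $|g|^+_{i,r,s}\le4\|g\|_{C^2}$.

Put $D_r=\partial_rF_r$ and $A_{rs}=\partial_2h_{rs}(x_r,x_s)$, so that $D\bo F=\operatorname{diag}(D_r)+A/N$. As $|D_r|\ge\kappa_0>E$, this matrix has an inverse $B$. Define $\zeta_{pr}$ and $J$ by
\[
B_{pr}=\frac{\one_{p=r}}{D_r}+\frac{\zeta_{pr}}N,\qquad J=\log|\det D\bo F| .
\]
Let $\bo f=f_1\times\dots\times f_N$. The next lemma parallels \cite[Appendix~C]{ETT}, where $\bo F$ is factored through its degree matrix. We factor it through $\bo f$, which makes the diffeomorphism close to the identity.

\begin{lemma}\label{Lem:Geometry}
There is $C_1=C_1(\kappa,K)$ such that, for small $E$:

\textup{(i)} $|\zeta_{pr}|_{p,r}\le C_1E$ and $|\zeta_{pr}|^+_{i,p,r}+|1/D_r|^+_{i,r}\le C_1$;

\textup{(ii)} $|\partial_jJ|\le C_1$ and $|\partial_{jl}J|\le C_1(\one_{j=l}+E/N)$;

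\textup{(iii)} there is a diffeomorphism $\psi$ of $\T^N$ with $\bo F\circ\psi=\bo f$ and
\[
|\partial_j\psi_p-\one_{j=p}|\le C_1E\Bigl(\one_{j=p}+\frac1N\Bigr),\qquad
\sum_p|\partial_{jl}\psi_p|\le C_1\Bigl(\one_{j=l}+\frac EN\Bigr).
\]
\end{lemma}

\begin{proof}
In this proof constants depend only on $\kappa$ and $K$.

(i) Assumption~\ref{Ass} gives $|1/D_r|_r\le C$ and $|\partial_iD_r|_{i,r}\le C$, hence $|1/D_r|^+_{i,r}\le C$. The identity $D\bo F\,B=\Id$ reads
\[
\zeta_{pr}=-\frac1{D_p}\Bigl(\frac{A_{pr}}{D_r}+\frac1N\sum_sA_{ps}\zeta_{sr}\Bigr).
\]
Let $Z$ be either $\max_{p,r}|\zeta_{pr}|_{p,r}$ or $\max_{p,r}|\zeta_{pr}|^+_{i,p,r}$. It is finite because $B\in C^2$. By \eqref{Eq:Rules}, $Z\le CE(1+Z)$, so $Z\le CE$ for small $E$.

(ii) Jacobi's formula $\partial_jJ=\sum_{p,r}B_{pr}\partial_{jp}F_r$ gives
\begin{equation}\label{Eq:Jacobi}
\partial_jJ=B_{jj}f_j''+\frac1N\sum_s\bigl(B_{jj}\partial_{11}h_{js}+B_{sj}\partial_{12}h_{js}+B_{ss}\partial_{12}h_{sj}+B_{js}\partial_{22}h_{sj}\bigr),
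\end{equation}
where $h_{rs}$ is evaluated at $(x_r,x_s)$. By (i) and \eqref{Eq:Rules}, $|\partial_jJ-f_j''/D_j|_j\le CE$. Also $|f_j''/D_j|_j\le C$, and $|\partial_l(f_j''/D_j)|\le KE/N$ for $l\ne j$. This proves (ii).

(iii) On lifts to $\R^N$, the map $\bo f^{-1}\circ\bo F$ is a local diffeomorphism. It commutes with integer translations and moves each coordinate by at most $E$. Being proper, it is a diffeomorphism, and it descends to $\T^N$. Let $\psi$ be its inverse.

Since $|f_p''|\le K$, the matrix $D\bo f^{-1}D\bo F(\psi)-\Id$ is bounded entrywise by $CE\,\mathsf X$, where $\mathsf X_{pr}=\one_{p=r}+1/N$ and $D\bo f^{-1}$ denotes the inverse matrix. As $\mathsf X^2\le3\mathsf X$ entrywise, the Neumann series for $D\psi=(D\bo f^{-1}D\bo F(\psi))^{-1}$ gives the first estimate. Differentiating $\bo F\circ\psi=\bo f$ twice gives
\[
\partial_{jl}\psi=B(\psi)\Bigl(\one_{j=l}f_j''e_j-\sum_{p,r}\partial_{pr}\bo F(\psi)\,\partial_j\psi_p\,\partial_l\psi_r\Bigr).
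\]
Put $\mathsf Y_{pr}=\one_{p=r}+E/N$. Then $\|\partial_{pr}\bo F\|_{\ell^1}\le C\mathsf Y_{pr}$, $|\partial_j\psi_p|\le C\mathsf Y_{jp}$ and $\mathsf Y^3\le9\mathsf Y$. By (i), $B$ is bounded on $\ell^1$. The second estimate follows.
\end{proof}

\subsection{One coordinate at a time}
For $W\in C^2(\T^N)$ and an index $r$, define
\[
\mc S_rW(x)=\log\int e^{W(y;\hat x_r)}\,\mathsf m_{x_r}(dy),\qquad
P_r^Wg(x)=e^{-\mc S_rW(x)}\int(e^Wg)(y;\hat x_r)\,\mathsf m_{x_r}(dy),
\]
where $(y;\hat x_r)$ is $x$ with its $r$th coordinate replaced by $y$. We use two choices of $\mathsf m_{x_r}$: counting measure on $f_r^{-1}(x_r)$ (\emph{summation}) and Lebesgue measure (\emph{integration}). For integration and the usual mixed derivatives, the analogue of \eqref{Eq:Riccati} below appears in \cite[Appendix~E]{ETT}.

\begin{lemma}\label{Lem:Site}
Write $\Gamma_{jl}=\Gamma_{jl}(W)$, and let $j,l,r$ be distinct. In both cases,
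\begin{gather}
\|\partial_j\mc S_rW\|_\infty\le\|\partial_jW\|_\infty,\qquad
\|\partial_{jj}\mc S_rW\|_\infty\le\|\partial_{jj}W\|_\infty+\Gamma_{jr}^2/16,\label{Eq:Other}\\
\Gamma_{jl}(\mc S_rW)\le\Gamma_{jl}+\Gamma_{jr}\Gamma_{lr}/16,\label{Eq:Riccati}\\
[P_r^Wg]_j\le[g]_j+\Gamma_{jr}[g]_r/16,\label{Eq:Spread}
\end{gather}
and \eqref{Eq:Spread} also holds with $\Osc$ in place of $[\,\cdot\,]$. For summation, if $|\partial_rW|\le\kappa_0a$, then in addition
\begin{gather}
\|\partial_r\mc S_rW\|_\infty\le a,\qquad
\|\partial_{rr}\mc S_rW\|_\infty\le\kappa_0^{-2}\|\partial_{rr}W\|_\infty+\kappa_0aK+a^2,\label{Eq:Own}\\
\Gamma_{jr}(\mc S_rW)\le\theta\,\Gamma_{jr},\qquad[P_r^Wg]_r\le\theta[g]_r.\label{Eq:Gain}
\end{gather}
\end{lemma}

\begin{proof}
Under any probability measure in the $r$th variable, $|\Cov(g,h)|\le\frac14\Osc_rg\,\Osc_rh$. We also have
\[
\Osc_rg\le\tfrac12[g]_r,\qquad\Osc_r\partial_jW\le\tfrac12\Gamma_{jr},\qquad
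\Osc_r\Delta_{se_j}W\le\tfrac12\Gamma_{jr}\phi(|s|).
\]
The identities $\partial_j\mc S_rW=P_r^W\partial_jW$ and $\partial_{jj}\mc S_rW=P_r^W\partial_{jj}W+\Var(\partial_jW)$ give \eqref{Eq:Other}.

Put $h_1=\Delta_{se_j}W$ and $h_2=\Delta_{s'e_l}W$. The translate of $W$ by $se_j+s'e_l$ differs from $W+h_1+h_2$ by at most $\Gamma_{jl}\phi(|s|)\phi(|s'|)$. The map $\mc S_r$ is $1$-Lipschitz for the supremum norm and commutes with translations in $x_j$ and $x_l$. Finally, the mixed derivative of $\mc S_r(W+u_1h_1+u_2h_2)$ in $u_1,u_2$ is a covariance of $h_1$ and $h_2$. It is thus bounded by $\Gamma_{jr}\Gamma_{lr}\phi(|s|)\phi(|s'|)/16$. Integrating over the unit square proves \eqref{Eq:Riccati}.

Similarly,
\[
\Delta_{se_j}P_r^Wg=P_r^{W+h_1}\Delta_{se_j}g+\int_0^1\partial_uP_r^{W+uh_1}g\,du,
\]
and the integrand is a covariance of $g$ and $h_1$. This gives both forms of \eqref{Eq:Spread}; for the second, take $|s|\le1/2$.

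Each inverse branch $y$ of $f_r$ satisfies $|y'|\le1/\kappa_0$ and $|y''|\le K$. Averaging over branches with the normalised weights, $\partial_r\mc S_rW$ is the mean of $y'\partial_rW$. Likewise $\partial_{rr}\mc S_rW$ is the mean of $(y')^2\partial_{rr}W+y''\partial_rW$ plus the variance of $y'\partial_rW$. This gives \eqref{Eq:Own}.

The second bound in \eqref{Eq:Gain} is Lemma~\ref{Lem:Contraction}. For the first, write
\[
\Delta_{se_j}\mc S_rW=\int_0^1P_r^{W+uh_1}h_1\,du .
\]
The potential $W+uh_1$ is a convex combination of two translates of $W$, so its derivative in $x_r$ is bounded by $\kappa_0a$. Apply Lemma~\ref{Lem:Contraction} and $[h_1]_r\le\Gamma_{jr}\phi(|s|)$.
\end{proof}

Suppose that all $\Gamma_{jl}(W)\le\tilde\gamma/N$ with $\tilde\gamma\le1$, and that all $|\partial_jW|\le\kappa_0a$. By induction from \eqref{Eq:Riccati} and \eqref{Eq:Gain}, after $n\le N$ of these operations in distinct variables,
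\begin{equation}\label{Eq:Apriori}
\max_{j\ne l}\Gamma_{jl}\le\frac{\tilde\gamma}N+\frac{n\tilde\gamma^2}{4N^2}\le\frac{2\tilde\gamma}N .
\end{equation}

\subsection{The invariant class}
\begin{proof}[Proof of Proposition~\ref{Prop:Inv}]
Take $M\ge1$. Let $\mu$ have density $e^V$, and put
\[
U=V-J,\qquad W_0=U\circ\psi,\qquad W_r=\mc S_rW_{r-1},\qquad P_r=P_r^{W_{r-1}},
\]
using summation. The density of $\bo F_*\mu$ at $y$ is $\sum_{\bo Fx=y}e^{U(x)}=\sum_{\bo fw=y}e^{W_0(w)}$. Hence
\[
\bo F_*e^V=e^{W_N},\qquad\mc P_\mu g=P_N\cdots P_1(g\circ\psi).
\]

\emph{Step 1: the diffeomorphism.} By Lemma~\ref{Lem:Geometry} and the choice of $a_0$, for small $E$,
\begin{align*}
|\partial_jW_0|&\le(1+2C_1E)(a+C_1)\le\kappa_0a,\\
|\partial_{jj}W_0|&\le(1+2C_1E)^2(M+2C_1)+2C_1(a+C_1)\le\kappa_0M+C_2,
\end{align*}
where $C_2$ depends only on $\kappa,K,a$. We claim that
\begin{equation}\label{Eq:Diffeo}
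\Gamma_{jl}(W_0)\le\tilde\gamma/N,\qquad\tilde\gamma:=\gamma+C_3E,
\end{equation}
for some $C_3=C_3(\kappa,K,a,M)\ge1$. Fix $w$ and $|s|,|s'|\le1/2$. Working with lifts, write the values of $\psi$ at $w$, $w+se_j$, $w+s'e_l$ and $w+se_j+s'e_l$ as
\[
x,\qquad x+\bo u,\qquad x+\bo v,\qquad x+\bo u+\bo v+\bo r .
\]
Split $\bo u=u_je_j+\hat{\bo u}$ and $\bo v=v_le_l+\hat{\bo v}$. Lemma~\ref{Lem:Geometry}(iii) gives
\[
\|\bo r\|_{\ell^1}\le CE|ss'|/N,\qquad|u_j|\le(1+CE)|s|,\qquad\|\hat{\bo u}\|_{\ell^\infty}\le CE|s|/N,
\]
and the same bounds for $\bo v$ with $s'$. So $\Delta_{se_j}\Delta_{s'e_l}W_0(w)$ is within $CE|ss'|/N$ of
\[
\Delta_{\bo u}\Delta_{\bo v}U(x)=\Delta_{u_je_j}\Delta_{v_le_l}U(x)
+\Delta_{u_je_j}\Delta_{\hat{\bo v}}U(x+v_le_l)+\Delta_{\hat{\bo u}}\Delta_{\bo v}U(x+u_je_j).
\]
The absolute row sums of the Hessian of $U$ are at most $C$. Hence $|\Delta_{\bo p}\Delta_{\bo q}U|\le C\|\bo p\|_{\ell^1}\|\bo q\|_{\ell^\infty}$ for all vectors $\bo p,\bo q$, and the last two terms are at most $CE|ss'|/N$. For the first term, $\Gamma_{jl}(U)\le(\gamma+CE)/N$ by Lemma~\ref{Lem:Geometry}(ii). By concavity, $\phi(|u_j|)\le(1+CE)\phi(|s|)$, and likewise for $v_l$. Since $|ss'|\le c_b^{-2}\phi(|s|)\phi(|s'|)$, this proves \eqref{Eq:Diffeo}.

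\emph{Step 2: the product map.} Take $C_0=C_3/(1-\theta)$ and $\gamma_0\le2\theta(1-\theta)$. Then
\[
\tilde\gamma\le(2-\theta)\gamma\le4\theta(1-\theta)\le1,
\]
so \eqref{Eq:Apriori} holds for every $W_r$. By \eqref{Eq:Other} and \eqref{Eq:Own}, $|\partial_jW_N|\le a$ and
\[
|\partial_{jj}W_N|\le M/\kappa_0+C_2+\kappa_0aK+a^2+1 .
\]
The right-hand side is at most $M$ once $M\ge M_0(\kappa,K,a)$. The quantity $\Gamma_{jl}$ is multiplied by at most $\theta$ at steps $j$ and $l$, and grows by at most $\tilde\gamma^2/(4N^2)$ at each other step. Therefore
\[
N\Gamma_{jl}(W_N)\le\theta^2\tilde\gamma+\tilde\gamma^2/4\le\theta\tilde\gamma\le\theta(2-\theta)\gamma\le\gamma .
\]
Thus $\bo F_*\mu\in\mc Z_N(a,M,\gamma)$.

\emph{Step 3: the operator $\mc P_\mu$.} Put $g_0=g\circ\psi$, $g_r=P_rg_{r-1}$ and $L_r=[g_{r-1}]_r$. The bounds on $\bo u$ in Step~1 give
\[
[g_0]_j\le(1+CE)[g]_j+\frac{CE}N\sum_r[g]_r .
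\]
By \eqref{Eq:Spread}, \eqref{Eq:Gain} and \eqref{Eq:Apriori},
\[
L_j\le[g_0]_j+\frac\gamma{4N}\sum_rL_r,\qquad[g_N]_j\le\theta[g_0]_j+\frac\gamma{4N}\sum_rL_r .
\]
Summing the first inequality gives $\sum_rL_r\le2\sum_r[g_0]_r$. As $E\le\gamma$, the second becomes
\[
[\mc P_\mu g]_j\le(\theta+C\gamma)[g]_j+\frac{C\gamma}N\sum_r[g]_r .
\]
Since $\sum_r[g]_r\le\langle g\rangle_i$, we get $\langle\mc P_\mu g\rangle_i\le(\theta+3C\gamma)\langle g\rangle_i$. Decreasing $\gamma_0$ proves \eqref{Eq:Backward}.
\end{proof}

\section{Comparison to product}\label{App:Product}

Up to a constant, part (i) of Lemma~\ref{Lem:Product} also follows from Chatterjee's concentration inequality \cite{Chatterjee}, as applied in \cite[Proposition~3.3]{ETT}. We give a direct proof.

\begin{proof}[Proof of Lemma~\ref{Lem:Product}]
We apply Lemma~\ref{Lem:Site} and \eqref{Eq:Apriori} to the logarithm of the density of $\mu$, using integration.

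(i) Let $g_r$ be the conditional expectation of $g$ given $x_{r+1},\dots,x_N$, and put $L_r=\Osc_rg_{r-1}$. By \eqref{Eq:Spread}, $L_j\le\Osc_jg+\frac1{8N}\sum_rL_r$. Taking $\ell^2$ norms gives $\sum_jL_j^2\le(8/7)^2\sum_j(\Osc_jg)^2$. Orthogonality of martingale increments gives
\[
\Var_\mu g=\sum_r\mu\bigl((g_{r-1}-g_r)^2\bigr)\le\tfrac14\sum_rL_r^2 .
\]

(ii) Let $e^W$ be the density of $\Pi_{I\cup\{i\}}\mu$. Then $|\partial_iW|\le a$, $|\partial_{ii}W|\le M+1$ and $|\partial_{ij}W|\le2/N$. All the claims follow from $\int v\,dx_i=1$ and the identities
\[
v'=v\,\partial_iW,\qquad\partial_j\log v=\partial_jW-\int v\,\partial_jW\,dx_i.\qedhere
\]
\end{proof}

\section{Regularity of the evolved densities}\label{App:Reg}

\begin{proof}[Proof of Proposition~\ref{Prop:Reg}]
Fix $i$ and $\delta$. Write $\mc P_t=\mc P_{\mu_t}$, $U_t=V_t-J$ and $\omega_*=\omega_*(\delta)$, so that $\delta\le\omega_*\le C$.

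\emph{Step 1: decay.} The operator $\mc P_t$ does not increase $\|\cdot\|_\infty$, nor $\langle\cdot\rangle_i$ by \eqref{Eq:Backward}. The sum of these two quantities is equivalent to $|\cdot|_i$, uniformly in $N$, so $|\mc P_tg|_i\le C|g|_i$. For $l=1,2$ put $\mc Q_t^{(l)}g=\mc P_t(g/D_i^l)$. Then
\[
\|\mc Q_t^{(l)}g\|_\infty\le\kappa_0^{-1}\|g\|_\infty,\qquad
\langle\mc Q_t^{(l)}g\rangle_i\le\kappa_0^{-1}\langle g\rangle_i+C\|g\|_\infty .
\]
So any composition of $n$ such operators has norm at most $C(1+n)\kappa_0^{-n}\le C\sigma^n$, both for $\|\cdot\|_\infty$ and for $|\cdot|_i$.

\emph{Step 2: the recursion.} Differentiating in the $i$th variable through an inverse branch of $\bo F$ produces the operator
\[
\mc Dg=\sum_pB_{pi}\partial_pg=\frac{\partial_ig}{D_i}+\frac1N\sum_p\zeta_{pi}\partial_pg .
\]
The last term is bounded by $C|g|_i/N$. Differentiating $\sum_{\bo Fx=y}e^{U_t(x)}g(x)$ in $y_i$ gives
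\begin{align}
\partial_iV_{t+1}&=\mc P_t(\mc DU_t),\label{Eq:RecV}\\
\partial_i\mc P_tg&=\mc P_t(\mc Dg)+\mc P_t(g\,\mc DU_t)-\mc P_tg\cdot\mc P_t(\mc DU_t).\label{Eq:RecG}
\end{align}
Here
\[
\mc DU_t=\frac{\partial_iV_t}{D_i}+Y_t-\mc DJ,\qquad Y_t=\frac1N\sum_p\zeta_{pi}\partial_pV_t .
\]
Since $|\partial_pV_t|_p+|\partial_pJ|_p\le C$, Lemma~\ref{Lem:Geometry} and \eqref{Eq:Rules} give $|Y_t|_i+|\mc DJ|_i+|\mc DU_t|_i\le C$. In the formula
\begin{equation}\label{Eq:Y}
\partial_iY_t=\frac1N\sum_p(\partial_i\zeta_{pi})\,\partial_pV_t+\frac1N\sum_p\zeta_{pi}\,\partial_{ip}V_t,
\end{equation}
the first term has $|\cdot|_i\le C$ for the same reason. The second is bounded by $C/N$, because $\sum_p|\partial_{ip}V_t|\le M+1$.

\emph{Step 3: smoothing the Jacobian.} Let $g$ be a second-order derivative of some $f_j$ or $h_{js}$, and let $g_\delta$ be its convolution with a standard mollifier supported within distance $\delta$ of the origin. Then
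\[
\|g-g_\delta\|_{C^1}\le C(\delta+\omega(\delta))\le C\omega_*,\qquad
\|g_\delta\|_{C^2}\le C(1+\omega(\delta)/\delta)\le C\omega_*/\delta .
\]
Insert the splittings $g=(g-g_\delta)+g_\delta$ into \eqref{Eq:Jacobi}, leaving the entries of $B$ unchanged, and then into $\mc DJ=\sum_pB_{pi}\partial_pJ$. By Lemma~\ref{Lem:Geometry}(i) and \eqref{Eq:Rules}, we obtain
\[
\mc DJ=J^0+J^1,\qquad|J^0|_i\le C\omega_*,\qquad|\partial_iJ^1|_i\le C\omega_*/\delta .
\]
By subtraction, also $|J^1|_i\le C$.

\emph{Step 4: the decomposition.} Define $R^0=\partial_iV_0$ and $R^{t+1}=\mc Q_t^{(1)}R^t-\mc P_tJ^0$. Step~1 gives $|R^t|_i\le C(\sigma^t+\omega_*)$. Put $G^t=\partial_iV_t-R^t$. Then $G^0=0$ and $|G^t|_i\le C$. By \eqref{Eq:RecV},
\[
G^{t+1}=\mc P_tg^t,\qquad g^t=G^t/D_i+Y_t-J^1,\qquad|g^t|_i\le C .
\]
Apply \eqref{Eq:RecG} to $g^t$. The last two terms there have $|\cdot|_i\le C$. Up to an error bounded by $C/N$, the function $\mc Dg^t$ equals
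\[
\frac{\partial_iG^t}{D_i^2}+\frac1{D_i}\Bigl(G^t\,\partial_i\frac1{D_i}+\partial_iY_t-\partial_iJ^1\Bigr).
\]
Using \eqref{Eq:Y} and Step~3, we conclude that
\[
\partial_iG^{t+1}=\mc Q_t^{(2)}\partial_iG^t+\alpha^t+\beta^t,\qquad
|\alpha^t|_i\le C\omega_*/\delta,\qquad\|\beta^t\|_\infty\le C/N .
\]
Solve this recursion from $\partial_iG^0=0$. Let $G_1$ collect the terms coming from the $\alpha^s$, and $G_2$ those coming from the $\beta^s$. Step~1 gives the required bounds.
\end{proof}

\section{Optimality of the rate}\label{App:Lower}

We prove Theorem~\ref{Thm:Lower}. Decreasing $E$, we may assume that the results of Section~\ref{Sec:Chaos} apply to Lebesgue initial data. The networks below, and the linearisation in Step~2 of Section~\ref{Sec:Log}, are adapted from \cite[Example~3.6]{ETT}. That example perturbs the hub by a single Fourier mode, so the errors made at different times are orthogonal and sum to $\sqrt{\log N}/N$. Ours will be positively correlated.

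\subsection{The networks}
Call the first $\lfloor N/2\rfloor$ coordinates \emph{hubs} and the other $N'\ge N/2$ coordinates \emph{leaves}. Fix an integer $q\ge\max\{3,2\kappa\}$. Let $w$ be a trigonometric polynomial with zero mean and $\|w\|_{C^2}\le2\alpha\le1/2$, and put $\Phi(y)=y+\int_0^yw$. Leaves have the local map $x\mapsto qx$, and hubs have the local map $f(x)=\Phi^{-1}(qx)$. Set $h_{ij}(x,y)=\epsilon\sin2\pi y$ if $i$ is a hub and $j$ is a leaf, and $h_{ij}=0$ otherwise.

Differentiating $\Phi\circ f=q\,\Id$ gives $f'\ge2q/3$ and $|f''|,|f'''|\le Cq^3\alpha$. We can therefore fix $\alpha,\epsilon\in(0,1/4]$ such that Assumption~\ref{Ass} holds for all $N$ and all such $w$. Constants may now depend on $q,\alpha,\epsilon$.

Let $X=(X_j)$ be the initial positions of the leaves, and let $\E$ be expectation over $X$. At time $t$ all hubs receive the same shift
\[
\xi_t=\frac\epsilon N\sum_{j\text{ leaf}}\sin(2\pi q^tX_j).
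\]
By independence of the $X_j$ and orthogonality of the sines,
\begin{equation}\label{Eq:Moments}
|\xi_t|\le\tfrac14,\quad\E\xi_t=0,\quad\E\xi_s\xi_t=\varsigma^2\one_{s=t},\quad\E\xi_t^4\le3\varsigma^4,
\end{equation}
where $\varsigma^2=\epsilon^2N'/(2N^2)$ lies between $\epsilon^2/(4N)$ and $\epsilon^2/(2N)$.

Let $\mc L$ be the transfer operator of $x\mapsto qx$, and put $Qu=\Phi'\cdot u\circ\Phi$ and $\mc R_su=u(\cdot-s)$. Then $Q1=1+w$ and $\mc L\mc R_s=\mc R_{qs}\mc L$. Given $X$, the hubs are independent, with common density $p_t^X$ determined by
\begin{equation}\label{Eq:Hub}
p_0^X=1,\qquad p_{t+1}^X=\mc R_{\xi_t}Q\mc Lp_t^X .
\end{equation}
The true density of a hub is $p_t=\E p_t^X$. Its self-consistent density $\rho_t$ solves \eqref{Eq:Hub} with all $\xi_t$ replaced by $0$.

\subsection{The term $k/N$}
Define $\bo F^{(1)}$ by $w=\beta\cos2\pi y$, where $\beta=\alpha/(2\pi^2)$. The operator $\mc L$ annihilates every translate of $w$. So for $t\ge1$,
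\[
p_t^X=1+\beta\cos2\pi(y-\xi_{t-1}),\qquad\rho_t=1+\beta\cos2\pi y .
\]
Testing against $\cos2\pi y$ gives $\mc E(\bo F^{(1)},1,t)\ge\frac\beta2\E(1-\cos2\pi\xi_{t-1})\ge c/N$.

For $2\le k\le N/2$, test against the real part of $\prod_{j\le k}(1+\mathrm ik^{-1/2}\sin2\pi y_j)$, which is bounded by $\sqrt e$. Its integral against $\rho_t^{\otimes k}$ is $1$. Its integral against $(p_t^X)^{\otimes k}$ is
\[
\operatorname{Re}\Bigl(1+\frac{\mathrm is}{\sqrt k}\Bigr)^k\le1-\frac{k-1}2s^2+\frac{k^2s^4}{12},\qquad s=\frac\beta2\sin2\pi\xi_{t-1},
\]
by Taylor's formula. Since $2\beta|\xi_{t-1}|\le|s|\le\pi\beta|\xi_{t-1}|$ and $k\varsigma^2\le1/64$, \eqref{Eq:Moments} bounds the expectation by
\[
1-k\beta^2\varsigma^2+\tfrac14\pi^4k^2\beta^4\varsigma^4\le1-\tfrac12k\beta^2\varsigma^2 .
\]
Hence
\begin{equation}\label{Eq:Lower1}
\mc E(\bo F^{(1)},k,t)\ge ck/N\qquad(1\le k\le N/2,\ t\ge1).
\end{equation}

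\subsection{The logarithmic term}\label{Sec:Log}
Let $\ell=\lfloor\frac1{12}\log_qN\rfloor$ and $m=q^{4\ell}$. Then $m\ge cN^{1/3}$ and $q^{5\ell}\le N^{5/12}$. Put
\[
g(y)=\operatorname{Im}\prod_{r=4\ell}^{5\ell-1}\Bigl(1+\frac{\mathrm i}{\sqrt\ell}\sin2\pi q^ry\Bigr).
\]
This function is odd and has period $1/m$, with $\|g\|_\infty\le\sqrt e$ and $\|g'\|_\infty\le CN^{5/12}$. Define $\bo F^{(2)}$ by taking $w$ to be the zero-mean solution of $w''=\alpha g$. By periodicity,
\begin{equation}\label{Eq:w}
\|w'\|_\infty\le2\alpha m^{-1},\qquad\|w\|_\infty\le2\alpha m^{-2},\qquad\|\Phi-\Id\|_\infty\le2\alpha m^{-3}.
\end{equation}

\emph{Step 1: correlations of $g$.} For a finite set $A$ of nonnegative integers, let $s_A=\prod_{r\in A}\sin2\pi q^ry$. Its frequencies are the numbers $\sum_{r\in A}\pm q^r$. As $q\ge3$, each such number determines $A$ and the signs. Thus the $s_A$ are orthogonal and $\int s_A^2=2^{-|A|}$. Also $\mc Ls_A=s_{A-1}$ if $0\notin A$, and $\mc Ls_A=0$ if $0\in A$. Now
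\[
g=\sum_{\substack{A\subset[4\ell,5\ell-1]\\|A|\text{ odd}}}(-1)^{(|A|-1)/2}\ell^{-|A|/2}s_A .
\]
It follows that $\mc L^ng=\mc L^nw=0$ for $n\ge5\ell$, and that for all $n\ge0$,
\begin{equation}\label{Eq:Corr}
\int g\,\mc L^ng=\sum_{\substack{A\subset[4\ell+n,5\ell-1]\\|A|\text{ odd}}}(2\ell)^{-|A|}\ge\frac{\max\{\ell-n,0\}}{2\ell}.
\end{equation}

\emph{Step 2: linearisation.} Define $z_0=0$ and $z_{t+1}=\mc R_{\xi_t}(w+\mc Lz_t)$. By induction,
\[
z_t(y)=\sum_{n<\min\{t,5\ell\}}(\mc L^nw)(y-\Xi_{t,n}),\qquad\Xi_{t,n}=\sum_{j=0}^nq^j\xi_{t-1-j}.
\]
Since $(\mc Lu)'=q^{-1}\mc Lu'$, \eqref{Eq:w} gives $\|z_t\|_\infty\le C\ell m^{-2}$ and $\|z_t'\|_\infty\le Cm^{-1}$. By \eqref{Eq:Hub}, the remainder $r_t=p_t^X-1-z_t$ satisfies $r_0=0$ and
\[
r_{t+1}=\mc R_{\xi_t}Q\mc Lr_t+d_t,\qquad d_t=\mc R_{\xi_t}(Q-\Id)\mc Lz_t .
\]
From $(Q-\Id)u=w\cdot u\circ\Phi+(u\circ\Phi-u)$ we get $\|d_t\|_\infty\le C\ell m^{-4}$ and $\|d_t'\|_\infty\le C$. Also $\int d_t=0$, and $\mc R_{\xi_t}Q\mc L$ is the transfer operator of $f+\xi_t\in\mc T$. Lemma~\ref{Lem:Transfer}(iii) gives, uniformly in $t$ and $X$,
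\[
\|r_t\|_\infty\le C\sum_{n\ge0}\min\{\ell m^{-4},\theta^n\}\le C\ell^2N^{-4/3}.
\]
The same bound holds when all the shifts are zero.

\emph{Step 3: one hub.} By \eqref{Eq:Moments} and Minkowski's inequality, $q^{-n}\Xi_{t,n}$ is centred, has variance $\varsigma_n^2\ge\varsigma^2$, and has third absolute moment at most $CN^{-3/2}$. We have $(\mc L^nw)''=\alpha q^{-2n}\mc L^ng$ and $|(\mc L^nw)'''|\le Cq^{-3n}N^{5/12}$. Taylor's formula therefore gives
\[
\E(\mc L^nw)(y-\Xi_{t,n})-\mc L^nw(y)=\tfrac12\alpha\varsigma_n^2\,\mc L^ng(y)+O(N^{-13/12}).
\]
Sum over $n<\min\{t,5\ell\}$, add the remainders from Step~2, and integrate against $g$. By \eqref{Eq:Corr},
\[
\int g\,(p_t-\rho_t)\ge\frac{\alpha\varsigma^2}8\min\{t,\ell\}-C\ell N^{-13/12}-C\ell^2N^{-4/3}.
\]
The last two terms are $o(1/N)$. So for large $N$ and all $t\ge1$, the distance $d=\|p_t-\rho_t\|_{\TV}$ satisfies
\begin{equation}\label{Eq:Lower2}
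c\,\frac{\min\{t,\log N\}}N\le d\le C\,\frac{\log N}N,
\end{equation}
where the upper bound is Corollary~\ref{Cor:Rates}.

\emph{Step 4: several hubs.} Let $k\le N/2$. We claim that $\|p_t^{\otimes k}-\rho_t^{\otimes k}\|_{\TV}\ge c\sqrt k\,d$. This is an instance of a known tensorisation bound \cite{Kontorovich}; here is a proof. Let $\chi=\pm1$ be the sign of $p_t-\rho_t$, let $\tau=k^{-1/2}$, and test against $\exp(\mathrm i\tau\sum_j\chi(y_j))$. For $p=p_t$ or $p=\rho_t$ the result is
\[
\Bigl(\cos\tau+\mathrm i\sin\tau\int\chi p\Bigr)^k .
\]
Its modulus is at least $\cos^k\tau\ge1/2$, and its argument is $k\arctan(\tan\tau\int\chi p)$. The two arguments differ by an amount between $\sqrt k\,d/4$ and $2\sqrt k\,d$. By \eqref{Eq:Lower2} this is less than $\pi/2$ for large $N$, and the claim follows.

By Lemma~\ref{Lem:Entropy}, the law of $k$ hubs is within $Ck/N$ of $p_t^{\otimes k}$ in total variation. Hence
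\[
\mc E(\bo F^{(2)},k,t)\ge c\,\frac{\sqrt k\,\min\{t,\log N\}}N-C\frac kN .
\]
Adding a large multiple of \eqref{Eq:Lower1} proves Theorem~\ref{Thm:Lower} for $k\le N/2$. Since $\mc E(\bo F,k,t)$ is nondecreasing in $k$, the remaining values of $k$ follow after decreasing $c$.\qed

\begin{remark}
Continuity of the third derivatives, even with a common modulus, does not give the rate $1/N$. Fix $0<\lambda<1$ and replace $\alpha$ by $\alpha\ell^{-\lambda}$ in $\bo F^{(2)}$. Then
\[
\omega(\delta)\le C\delta+C\ell^{-\lambda}\min\{1,\delta N^{5/12}\}\le C\bigl(\log(2/\delta)\bigr)^{-\lambda}\qquad(0<\delta\le1),
\]
as one sees by treating $\delta\ge1/N$ and $\delta<1/N$ separately. For $t\ge\ell$, Step~3 gives a one-coordinate error of at least $c(\log N)^{1-\lambda}/N$. Theorem~\ref{Thm:Chaos} gives an upper bound of the same order for this modulus.
\end{remark}

\end{document}
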